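\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\C}{\mathbb C}
\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\ZZ}{\mathfrak Z(\widehat{\mathfrak g})}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Mh}{\mathsf M}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\vac}{|0\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\ls}{L_\sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nord}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\res}{res}
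\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Bethe vectors from auxiliary sites]{Cyclotomic Gaudin models:\\ Bethe vectors from auxiliary sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Vicedo and Young that the cyclotomic weight function, evaluated at a solution of the Bethe equations, is a joint eigenvector of all the cyclotomic Gaudin Hamiltonians. We add a site to the spin chain at each Bethe root, and obtain the Bethe vector by applying the quadratic Hamiltonians of the new sites to a single pure tensor. The eigenvector property then follows from the commutativity of the Hamiltonians. The eigenvalue is the vacuum eigenvalue of the longer chain, which we compute by one change of normal ordering.

For the ordinary Gaudin model, this proves the theorem of Feigin, Frenkel and Reshetikhin, in its Harish-Chandra form, without free fields.
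\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

A cyclotomic Gaudin model is specified by a complex simple Lie algebra $\g$, a primitive $T$th root of unity $\omega$, an automorphism $\sigma$ of $\g$ with $\sigma^T=\id$, and points $z_1,\dots,z_N\in\Cx$ whose $T$th powers are distinct. Its quadratic Hamiltonians are
\begin{equation}\label{Ham}
\Hc_j=\sum_{l\neq j}\sum_{k\in\Z_T}\frac{I^{a(j)}(\sigma^kI_a)^{(l)}}{z_j-\omega^{-k}z_l}
+\sum_{k=1}^{T-1}\frac{\big((\sigma^kI^a)I_a\big)^{(j)}}{(1-\omega^{-k})z_j}\in U(\g)^{\otimes N}.
\end{equation}
Here $\Z_T=\Z/T\Z$, $\{I^a\}$ and $\{I_a\}$ are dual bases of $\g$, summation over $a$ is understood, and a superscript in parentheses indicates the tensor factor. These operators are due to Skrypnyk \cite{Sk}; for $T=1$ they are the Gaudin Hamiltonians. Following Feigin, Frenkel and Reshetikhin \cite{FFR}, Vicedo and Young \cite{VY1} placed them in a commuting family $Z(u)$, where $u$ is a spectral parameter and $Z$ runs over the space $\ZZ$ of singular vectors in the vacuum module at the critical level.

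The main theorem of \cite{VY1} provides joint eigenvectors of this family in a tensor product of Verma modules $M=M_{\lambda_1}\otimes\dots\otimes M_{\lambda_N}$. Let us describe them. Choose a $\sigma$-stable triangular decomposition $\g=\n_-\oplus\h\oplus\n$, with simple roots $\alpha_c$ and lowering operators $F_c$, $c\in I$. For $y_1,\dots,y_q\in\n_-$, the Schechtman--Varchenko function \cite{SV,BF} is
\begin{equation}\label{W}
W_q(y_1,\dots,y_q;t_1,\dots,t_q)=\sum_{\bm n}\bigotimes_{i=1}^N
\frac{y_{n^i_1}y_{n^i_2}\cdots y_{n^i_{\ell_i}}}
{(t_{n^i_1}-t_{n^i_2})\cdots(t_{n^i_{\ell_i-1}}-t_{n^i_{\ell_i}})(t_{n^i_{\ell_i}}-z_i)}.
\end{equation}
The sum is over all arrangements of $1,\dots,q$ into $N$ ordered lists $(n^i_1,\dots,n^i_{\ell_i})$, and an empty list contributes the factor $1$. Now choose $c(1),\dots,c(m)\in I$ and Bethe roots $w_1,\dots,w_m\in\Cx$ such that all the $z_i^T$ and $w_j^T$ are distinct. For an automorphism $\theta$ which preserves the triangular decomposition and has $\theta^T=\id$, put
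\begin{align}
\Psi_q(y_1,\dots,y_q)&=\sum_{\bm k\in\Z_T^q}W_q\big(\omega^{k_1}\theta^{k_1}y_1,\dots,\omega^{k_q}\theta^{k_q}y_q;\ \omega^{k_1}w_1,\dots,\omega^{k_q}w_q\big),\label{Psi}\\
\psi_\theta&=(-1)^m\,\Psi_m(F_{c(1)},\dots,F_{c(m)})\,\mathsf v,\label{psi}
\end{align}
where $\mathsf v\in M$ is the product of the highest weight vectors. The vector $\psi_\sigma$ is the \emph{cyclotomic weight function}. The \emph{cyclotomic Bethe equations} are, for $1\le j\le m$,
\begin{multline}\label{bae}
0=\sum_{k\in\Z_T}\Bigg(\sum_{i=1}^N\frac{\langle\alpha_{c(j)},\ls^k\lambda_i\rangle}{w_j-\omega^kz_i}
-\sum_{l\neq j}\frac{\langle\alpha_{c(j)},\ls^k\alpha_{c(l)}\rangle}{w_j-\omega^kw_l}\Bigg)\\
+\frac1{w_j}\Bigg(\sum_{k=1}^{T-1}\frac{\langle\alpha_{c(j)},\ls^k\alpha_{c(j)}\rangle}{\omega^k-1}+\langle\alpha_{c(j)},\lambda_0\rangle\Bigg),
\end{multline}
where $\ls\lambda=\lambda\circ\sigma^{-1}$ and
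\begin{equation}\label{l0}
\lambda_0(h)=\sum_{k=1}^{T-1}\frac{\tr_\n(\sigma^k\ad_h)}{1-\omega^{-k}},\qquad h\in\h.
\end{equation}
The theorem says that if \eqref{bae} holds, then $Z(u)$ multiplies the weight function by a scalar. The scalar is the free-field image $\rho(Z)$, evaluated on an explicit $\h^*$-valued rational function. We prove this as Theorem \ref{main}, for all $\g$, $\sigma$, $\lambda_i$ and $Z$, and for every solution of \eqref{bae}. As in \cite{VY1}, it is not asserted that the weight function is non-zero.

\bigskip

The proof in \cite{VY1} extends that of \cite{FFR}. It attaches Wakimoto modules to the points $z_i$ and $w_j$, and a twisted Wakimoto module to the origin. It then uses the $\sigma$-equivariance of the free-field realization \cite{Sz}, a criterion for singular vectors in Wakimoto modules, and a comparison theorem for coinvariants which is the subject of the companion paper \cite{VY2}. The sequel \cite{VY3} follows the same method. To our knowledge, the proofs available for general $\g$ use Wakimoto modules even when $T=1$ \cite{FFR,Fr05,FFT}. In that case other methods are known for the quadratic Hamiltonians \cite{BF,RV} and, in type A, for the higher ones \cite{MTV}.

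We keep from \cite{FFR} the idea of making the Bethe roots into marked points, but we treat them as ordinary sites of the chain. At each $w_j$ we place the contragredient Verma module $M_0^*$ of $\g$. It contains a trivial submodule $\C\one$, and a vector $\zeta_{c(j)}$ which becomes a highest weight vector of weight $-\alpha_{c(j)}$ modulo $\C\one$. Let $\Hs_j$ be the quadratic Hamiltonian of the site $w_j$, and consider
\[
\eta=\Hs_1\cdots\Hs_m\big(\mathsf v\otimes\zeta_{c(1)}\otimes\dots\otimes\zeta_{c(m)}\big).
\]
Since $\Hs_j$ kills every vector with $\one$ at the site $w_j$, the product $\Hs_1\cdots\Hs_m$ does not distinguish the tensor in parentheses from a vacuum vector. So $\eta$ is an eigenvector of every $Z(u)$ for the longer chain, whatever the $w_j$ are. The $j$th Bethe equation says that the vacuum eigenvalue of $\Hs_j$ is zero, and this forces $\eta$ to have $\one$ at the site $w_j$. When all the equations hold, $\eta$ therefore belongs to the original chain, and a short induction shows that it is the weight function up to sign.

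What remains is to compute a vacuum eigenvalue. This is the only place where free fields occur. We use their formulas only for $\h\oplus\n$, and only at the point $u$. The weight $\lambda_0$, found in \cite{VY1} as a self-interaction term, appears here as the difference between two normal orderings.

\bigskip

In \S\ref{sec:model} we define the Hamiltonians and include the proof, due to \cite{FFR,VY1}, that they commute. The vacuum eigenvalue is computed in \S\ref{sec:vac}. The auxiliary sites are introduced in \S\ref{sec:aux}, which ends with the theorem. Some special cases are discussed in \S\ref{sec:ex}, and Appendix \ref{app} derives a recursion for $\Psi_q$ by partial fractions. Apart from the PBW theorem, we quote two results: that the Segal--Sugawara vector is singular, and Theorem \ref{FF}, which defines the map $\rho$ occurring in the statement. No result of \cite{VY1,VY2,VY3} is assumed. Numbered references to \cite{VY1} are to its arXiv version.

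\section{The cyclotomic Gaudin model}\label{sec:model}

Let $\Gamma$ be the group generated by $\omega$. In this section and the next, the sites are arbitrary points $x_1,\dots,x_p\in\Cx$ with disjoint $\Gamma$-orbits, and $\Hc_j$ denotes \eqref{Ham} for these points.

\subsection{Notation}
The invariant form $\langle\cdot,\cdot\rangle$ on $\g$ is normalized so that long roots have square length $2$, and it identifies $\h$ with $\h^*$. Let $E_\alpha,F_\alpha$, $\alpha\in\Delta^+$, be Chevalley root vectors. The Cartan anti-involution $\iota$ exchanges $E_\alpha$ with $F_\alpha$, fixes $\h$ pointwise, and preserves the form. It extends to an anti-automorphism of $U(\g)^{\otimes p}$, factor by factor.

The \emph{height} is the $\Z$-grading of $\g$ in which $E_{\alpha_c}$, $\h$ and $F_{\alpha_c}=F_c$ have degrees $1$, $0$ and $-1$. It is preserved by $\sigma$ and reversed by $\iota$. We take the dual bases to be homogeneous, and give tensor products the total height.

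Given weights $\bm\mu=(\mu_1,\dots,\mu_p)$, let $\chi_{\bm\mu}$ be the linear functional on $U=U(\g)^{\otimes p}$ which vanishes on $\n_-^{(l)}U+U\n^{(l)}$ for all $l$ and restricts to the character $\bm\mu$ of $U(\h)^{\otimes p}$. Clearly $\chi_{\bm\mu}\circ\iota=\chi_{\bm\mu}$. Call a vector $\Omega$ in a $U$-module a \emph{vacuum of weight $\bm\mu$} if, for every $l$, it is killed by $\n^{(l)}$ and has weight $\mu_l$ under $\h^{(l)}$. A PBW monomial of height zero either lies in $U(\h)^{\otimes p}$ or ends in an element of some $\n^{(l)}$. Hence
\begin{equation}\label{vacuum}
A\Omega=\chi_{\bm\mu}(A)\,\Omega\qquad\text{for every $A\in U$ of height zero}.
\end{equation}

\subsection{Equivariant rational functions}
Let $u\in\Cx$ lie outside the orbits of the sites, and put $s=t-u$. Let $\gh$ be the central extension of $\g((s))$ by the cocycle $\res_s\langle f,g'\rangle$, and write $A[n]=As^n$. Let $\VV$ be the vacuum module over $\gh$ at the critical level $-h^\vee$. It is induced from a vector $v_0$ killed by $\g[[s]]$. The vectors of $\VV$ killed by $\g[[s]]$ are called \emph{singular}, and they form the space $\ZZ$.

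Let $\g^\Gamma_u$ be the Lie algebra of $\g$-valued rational functions which satisfy $f(\omega t)=\sigma f(t)$, vanish at infinity, and have no poles outside $\Gamma u$. It is graded by height, and spanned by the functions
\begin{equation}\label{fAn}
f_{A,n}=As^{-n}+R_{A,n},\qquad
R_{A,n}=\sum_{k=1}^{T-1}\frac{\sigma^kA}{(\omega^{-k}t-u)^n},\qquad A\in\g,\ n\geq1.
\end{equation}
We write $\n^\Gamma_u$ and $\h^\Gamma_u$ for the subalgebras of functions with values in $\n$ and $\h$. For two points $u,v$ with disjoint orbits, $\g^\Gamma_{u,v}=\g^\Gamma_u+\g^\Gamma_v$ is defined in the same way.

\begin{lem}\label{free}
Laurent expansion at $u$ makes $\VV$ a free $U(\g^\Gamma_u)$-module on the generator $v_0$. Laurent expansion at $u$ and $v$ makes $\VV\otimes\VV$ a free $U(\g^\Gamma_{u,v})$-module on the generator $v_0\otimes v_0$.
\end{lem}
\begin{proof}
For $f,g$ in either algebra, the one-form $\langle f,g'\rangle dt$ is $\Gamma$-invariant and regular at infinity. Its residues at one point from each orbit therefore sum to zero. So the central terms cancel and we do have modules. The polar part at $u$ (or at $u$ and $v$) can be prescribed arbitrarily and determines the function. Freeness now follows from the PBW theorem.
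\end{proof}

Let $\ev$ be the anti-homomorphism from $U(\g^\Gamma_u)$, or $U(\g^\Gamma_{u,v})$, to $U(\g)^{\otimes p}$ given by
\[
\ev(f)=-\sum_{l=1}^pf(x_l)^{(l)}.
\]
For $X=Bv_0\in\VV$ with $B\in U(\g^\Gamma_u)$, define $X(u)=\ev(B)$. Equivalently,
\begin{equation}\label{swap}
v_0(u)=1,\qquad (fX)(u)=X(u)\ev(f)\quad\text{for }f\in\g^\Gamma_u.
\end{equation}
These are the rules by which $X(u)$ is computed from coinvariants in \cite[\S2]{VY1}, so the two definitions agree. Writing $A[-n]=f_{A,n}-R_{A,n}$ and using induction on the degree of $X$, one sees that $X(u)$ is rational in $u$. The map $X\mapsto X(u)$ preserves height. Singular vectors are killed by $\h$, so $Z(u)$ has height zero for $Z\in\ZZ$.

\subsection{Commuting Hamiltonians}
\begin{prop}\label{comm}
For $Z_1,Z_2\in\ZZ$ we have $[Z_1(u),Z_2(v)]=0$.
\end{prop}
\begin{proof}
Write $Z_1=B_1v_0$ and $Z_2=B_2v_0$, with $B_1\in U(\g^\Gamma_u)$ and $B_2\in U(\g^\Gamma_v)$. Elements of $\g^\Gamma_u$ are regular at $v$, so they kill the singular vectors $v_0$ and $Z_2$ placed there. The same holds with the two points exchanged. Thus
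\[
B_1B_2(v_0\otimes v_0)=Z_1\otimes Z_2=B_2B_1(v_0\otimes v_0).
\]
By Lemma \ref{free}, $B_1B_2=B_2B_1$. Now apply $\ev$.
\end{proof}

\subsection{The quadratic Hamiltonians}
\begin{lem}\label{quad}
The $\Hc_j$ commute with one another and with $Z(u)$ for every $Z\in\ZZ$. Moreover
\begin{equation}\label{Hvac}
\chi_{\bm\mu}(\Hc_j)=\sum_{l\neq j}\sum_{k\in\Z_T}\frac{\langle\mu_j,\ls^k\mu_l\rangle}{x_j-\omega^kx_l}
+\frac1{x_j}\Bigg(\sum_{k=1}^{T-1}\frac{\langle\mu_j,\ls^k\mu_j\rangle}{1-\omega^k}+\langle\mu_j,\lambda_0\rangle\Bigg).
\end{equation}
\end{lem}
\begin{proof}
The Segal--Sugawara vector $S=\frac12I^a[-1]I_a[-1]v_0$ is singular \cite[Chapter 3]{Fr07}. For $A\in\g$ put $A(u)=\ev(f_{A,1})=\sum_{l,k}(\sigma^kA)^{(l)}/(u-\omega^{-k}x_l)$. Substituting $I^a[-1]=f_{I^a,1}-R_{I^a,1}$ in $S$ and using \eqref{swap} gives
\[
2S(u)=I_a(u)I^a(u)+\sum_{k=1}^{T-1}\frac{[\sigma^kI^a,I_a](u)}{(1-\omega^{-k})u}+\frac{\text{constant}}{u^2}.
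\]
Take the residue at $u=x_j$. The terms involving a second site give twice the first sum in \eqref{Ham}. The others give
\[
\sum_{k=1}^{T-1}\frac{\big(I_a(\sigma^kI^a)+(\sigma^kI^a)I_a+[\sigma^kI^a,I_a]\big)^{(j)}}{(1-\omega^{-k})x_j},
\]
which is twice the second sum. So $\Hc_j$ is the residue of $S(u)$ at $x_j$, and the first assertion follows from Proposition \ref{comm}.

In $\chi_{\bm\mu}(\Hc_j)$, the terms with $I^a\in\h$ give the two sums over $k$ in \eqref{Hvac}. The only other contribution is from the second sum in \eqref{Ham} with $I^a\in\n$. There $\sum_{I^a\in\n}\mu_j([\sigma^kI^a,I_a])=\tr_\n(\sigma^k\ad_{\mu_j})$, which gives $\langle\mu_j,\lambda_0\rangle/x_j$.
\end{proof}

\section{The Wakimoto construction and the vacuum eigenvalue}\label{sec:vac}

\subsection{The map $\rho$}
Let $a_\alpha[n]$ and $a^*_\alpha[n]$, for $\alpha\in\Delta^+$ and $n\in\Z$, have as their only non-zero brackets $[a_\alpha[n],a^*_\alpha[-n]]=1$. Their Fock module $\Mh$ is generated by a vector $\vac$ killed by the \emph{annihilation operators} $a_\alpha[n]$, $n\geq0$, and $a^*_\alpha[n]$, $n\geq1$. Let $\pi_0$ be the symmetric algebra of $s^{-1}\h[s^{-1}]$, and for $f\in\h((s))$ let $b(f)$ be multiplication by the polar part of $f$. Put $\WW_0=\Mh\otimes\pi_0$, and identify $\pi_0$ with $\vac\otimes\pi_0$.

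Define $a(y)$ for $y\in\n((s))$ by $a(E_\alpha s^n)=a_\alpha[n]$, and set
\[
\gamma=\sum_{\alpha,n}E_\alpha s^{-n}\,a^*_\alpha[n],\qquad\text{so that}\qquad[a(y),\gamma]=y.
\]
The infinitesimal right actions of $\n$ and $\h$ on the big cell of the flag variety, in exponential coordinates, give
\begin{equation}\label{xi}
\xi_f=\frac{\ad\gamma}{1-e^{-\ad\gamma}}\,f\quad\text{for }f\in\n((s)),\qquad
\xi_f=-[f,\gamma]\quad\text{for }f\in\h((s)).
\end{equation}
Each of these has the form $\xi=\sum_{\alpha,n}E_\alpha s^n\xi_{\alpha,n}$, where the $\xi_{\alpha,n}$ are series in the commuting operators $a^*$. We put
\[
\nord{a(\xi)}=\sum_{\alpha,\,n<0}a_\alpha[n]\,\xi_{\alpha,n}+\sum_{\alpha,\,n\geq0}\xi_{\alpha,n}\,a_\alpha[n].
\]

\begin{thm}[Feigin--Frenkel \cite{FF}; see {\cite[Chapters 6 and 7]{Fr07}}]\label{FF}
The space $\WW_0$ is a $\gh$-module of critical level, in which $f\in\n((s))$ acts by $\nord{a(\xi_f)}$ and $f\in\h((s))$ acts by $\nord{a(\xi_f)}+b(f)$. There is a homomorphism of $\gh$-modules $\rho:\VV\to\WW_0$ with $\rho(v_0)=\vac\otimes1$, and $\rho(\ZZ)\subset\pi_0$.
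\end{thm}

The formula for $\n$ is often written for simple root vectors only. It holds on all of $\n$ by Wick's theorem: a double contraction of two such fields would be a polynomial of positive height in the $a^*_\alpha$, which have negative height. Sign conventions differ by the substitution $(a,a^*)\mapsto(-a,-a^*)$, which does not affect $\rho$ on $\ZZ$.

\subsection{A change of normal ordering}
\begin{lem}\label{reorder}
There is a linear functional $\tau$ on $\Mh$, with $\tau(\vac)=1$, such that
\[
\tau\circ\nord{a(\xi_f)}=
\begin{cases}
0,& f\in\n^\Gamma_u,\\[1mm]
-\res_s\big(s^{-l}\lambda_0(H)/t\big)\,\tau,& f=f_{H,l},\ H\in\h,\ l\geq1.
\end{cases}
\]
\end{lem}
\begin{proof}
Let $J_-$ and $J_+$ be the sets of pairs $(\alpha,n)\in\Delta^+\times\Z$ with $n<0$ and $n\geq0$ respectively. For $i=(\alpha,n)$ put $e_i=E_\alpha s^n+R_i$, where $R_i=R_{E_\alpha,-n}\in\n[[s]]$ for $i\in J_-$ and $R_i=0$ for $i\in J_+$. The $e_i$ form a topological basis of $\n((s))$, homogeneous in height, and those with $i\in J_-$ form a basis of $\n^\Gamma_u$. Write $y=\sum_iy^ie_i$ for the expansion in this basis. For $i=(\alpha,n)\in J_-$, the coordinate $y^i$ is simply the coefficient of $E_\alpha s^n$ in $y$.

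Put $a_i=a(e_i)$. Then $[a_i,\gamma^j]=\delta_i^j$. The $a_i$ with $i\in J_+$ and the $\gamma^i$ with $i\in J_-$ are the annihilation operators. The remaining operators,
\[
a_i\quad(i\in J_-)\qquad\text{and}\qquad\gamma^i\quad(i\in J_+),
\]
commute with one another, and differ from the usual creation operators by linear combinations of annihilation operators. So they generate $\Mh$ freely from $\vac$. Let $\tau$ be the constant term with respect to these generators. It vanishes on the image of each of them.

Let $\xi=\xi_f$. The regular part of $\xi$ is $\sum_{i\in J_+}\xi^ie_i+\sum_{i\in J_-}\xi^iR_i$, and the polar part is $\sum_{i\in J_-}\xi^i(e_i-R_i)$. Hence
\begin{equation}\label{three}
\nord{a(\xi)}=\sum_{i\in J_-}a_i\,\xi^i+\sum_{i\in J_+}\xi^i\,a_i-\sum_{i\in J_-}[a(R_i),\xi^i].
\end{equation}
These sums, and the expansion of each $\xi^i$ in the $\gamma^j$, are finite on any given vector. This is because all but finitely many annihilation operators kill that vector, and $e_j\to0$ in the $s$-adic topology as $j$ runs through $J_+$.

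The first sum in \eqref{three} is killed by $\tau$. For the second, suppose we set $\gamma^j=0$ for all $j\in J_+$. Then $\gamma$ takes values in the Lie algebra $\n^\Gamma_u$, which is normalized by $f$. By \eqref{xi}, $\xi$ takes values in $\n^\Gamma_u$ as well, so $\xi^i$ becomes zero for $i\in J_+$. Every monomial of such a $\xi^i$ therefore contains a factor $\gamma^j$ with $j\in J_+$, and $\tau$ kills the second sum too.

It remains to evaluate the third. If $f\in\n^\Gamma_u$, then $\xi^i$ involves only those $\gamma^j$ for which $e_j$ has smaller height than $e_i$. Since $R_i$ has the same height as $e_i$, the commutators vanish. If $f=f_{H,l}$, then $-[a(R_i),\xi^i]$ is the scalar $[f,R_i]^i$, and only the polar part $Hs^{-l}$ of $f$ contributes to it. For $i=(\alpha,-n)$ it is therefore the $E_\alpha$-component of $\res_s s^{-l}[H,s^{n-1}R_{E_\alpha,n}]$. Summing a geometric series in \eqref{fAn},
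\[
\sum_{n\geq1}s^{n-1}R_{E_\alpha,n}=\sum_{k=1}^{T-1}\frac{\sigma^kE_\alpha}{\omega^{-k}t-u-s}
=-\frac1t\sum_{k=1}^{T-1}\frac{\sigma^kE_\alpha}{1-\omega^{-k}}.
\]
The sum over $\alpha$ is a trace on $\n$, and by \eqref{l0} it equals $-\res_s\big(s^{-l}\lambda_0(H)/t\big)$.
\end{proof}

\subsection{The vacuum eigenvalue}
Given $\bm\mu$, put
\begin{equation}\label{lambda}
\lambda(t)=\frac{\lambda_0}t+\sum_{l=1}^p\sum_{k\in\Z_T}\frac{\ls^k\mu_l}{t-\omega^kx_l},
\end{equation}
and let $r_\Gamma$ be the character of the algebra $\pi_0$ defined by
\begin{equation}\label{r}
r_\Gamma(H[-n])=\res_s s^{-n}\lambda(t)(H)=\frac1{(n-1)!}\,\partial_u^{n-1}\lambda(u)(H).
\end{equation}

\begin{prop}\label{vacval}
For every $Z\in\ZZ$ we have $\chi_{\bm\mu}(Z(u))=(r_\Gamma\circ\rho)(Z)$.
\end{prop}
\begin{proof}
Define a linear functional $\kappa$ on $\h^\Gamma_u$ by $\kappa=\chi_{\bm\mu}\circ\ev$. Explicitly,
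\[
\kappa(f_{H,n})=-\sum_{l,k}\frac{\mu_l(\sigma^kH)}{(\omega^{-k}x_l-u)^n}=\res_s s^{-n}\Big(\lambda(t)-\frac{\lambda_0}t\Big)(H).
\]
Consider the following conditions on a linear functional $\phi$ on a $\gh$-module:
\[
\phi(fX)=0\quad(f\in\n^\Gamma_u),\qquad\phi(fX)=\kappa(f)\,\phi(X)\quad(f\in\h^\Gamma_u).
\]
By \eqref{swap}, they are satisfied by $X\mapsto\chi_{\bm\mu}(X(u))$ on $\VV$. By Lemma \ref{reorder} and \eqref{r}, they are satisfied by $\tau\otimes r_\Gamma$ on $\WW_0$, and hence by $(\tau\otimes r_\Gamma)\circ\rho$ on $\VV$. Both functionals on $\VV$ take the value $1$ on $v_0$. By Lemma \ref{free} and the PBW theorem, every vector of height zero lies in $\n^\Gamma_u\VV+U(\h^\Gamma_u)v_0$. So the two functionals agree on $Z$. Finally $\rho(Z)\in\pi_0$, where $\tau\otimes r_\Gamma$ restricts to $r_\Gamma$.
\end{proof}

\section{Bethe roots as auxiliary sites}\label{sec:aux}

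From now on $p=N+m$ and
\begin{equation}\label{data}
(x_1,\dots,x_p)=(z_1,\dots,z_N,w_1,\dots,w_m),\qquad
\bm\mu=(\lambda_1,\dots,\lambda_N,-\alpha_{c(1)},\dots,-\alpha_{c(m)}).
\end{equation}
With this choice, \eqref{lambda} and \eqref{r} are the function $\lambda(t)$ and the map $r_\Gamma$ of \cite[\S4]{VY1}.

\subsection{Bethe equations}
Comparing \eqref{Hvac} with \eqref{bae}, we see that the right-hand side of the $j$th Bethe equation is $-\chi_{\bm\mu}(\Hc_{N+j})$. So the Bethe equations read
\begin{equation}\label{bae2}
\chi_{\bm\mu}(\Hc_{N+j})=0,\qquad 1\le j\le m.
\end{equation}

\subsection{The auxiliary module}
Let $M_0^*$ be the restricted dual of the Verma module $M_0$ over $\g$, with the action $(A\varphi)(y)=\varphi(\iota(A)y)$. Let $\eps:M_0^*\to\C$ be evaluation on the highest weight vector, and let $\one\in M_0^*$ be the vector of weight zero with $\eps(\one)=1$. Then
\[
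\g\,\one=0,\qquad\eps\big((\n_-\oplus\h)M_0^*\big)=0.
\]
Define a linear map $d:M_0^*\to\g$ by
\[
d\varphi=\eps(I^a\varphi)\,I_a,\qquad\text{that is,}\qquad\langle d\varphi,A\rangle=\eps(A\varphi).
\]
Its image is orthogonal to $\n_-\oplus\h$, and so lies in $\n_-$. For $y\in\n_-$ we have $\eps(Ay\varphi)=\eps([A,y]\varphi)$. By the invariance of the form, this means
\begin{equation}\label{dequiv}
d(y\varphi)=[y,d\varphi],\qquad y\in\n_-.
\end{equation}
The weight space of $M_0^*$ of weight $-\alpha_c$ is the line dual to $F_c$ applied to the highest weight vector. It therefore contains a unique vector $\zeta_c$ with $d\zeta_c=F_c$. By weights, $\n\zeta_c\subset\C\one$.

The space of states of the longer chain will be
\[
\X=M\otimes(M_0^*)^{\otimes m}.
\]

\subsection{The weight function}
Both the operators $Z(u)$ and their images under $\iota$ are considered in \cite{VY1}, and we treat the two cases together. Let $\dagger$ stand for either $\id$ or $\iota$, and put $\theta=\dagger\circ\sigma\circ\dagger$ and $\Hs_j=\dagger(\Hc_{N+j})$. In both cases
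\begin{equation}\label{Hs}
\Hs_j=\sum_{l\neq N+j}\sum_{k\in\Z_T}\frac{I^{a(N+j)}(\theta^kI_a)^{(l)}}{w_j-\omega^{-k}x_l}+Q_j^{(N+j)},
\end{equation}
where $Q_j\in U(\g)$ has height zero and no constant term. By the PBW theorem $Q_j\in(\n_-\oplus\h)U(\g)$, so $\eps\circ Q_j=0$.

We shall use the following recursion for the functions \eqref{Psi}, which is proved in Appendix \ref{app}: $\Psi_0=1$ and
\begin{multline}\label{rec}
\Psi_q(y_1,\dots,y_q)=\sum_{k\in\Z_T}\sum_{i=1}^N\frac{\Psi_{q-1}(y_1,\dots,y_{q-1})\,(\theta^ky_q)^{(i)}}{w_q-\omega^{-k}z_i}\\
+\sum_{k\in\Z_T}\sum_{j=1}^{q-1}\frac{\Psi_{q-1}(y_1,\dots,[\theta^ky_q,y_j],\dots,y_{q-1})}{w_q-\omega^{-k}w_j}.
\end{multline}
Let $\bm\eps=\id\otimes\eps^{\otimes m}:\X\to M$.

\begin{prop}\label{offshell}
For $0\le q\le m$, $v\in M$ and $\varphi_1,\dots,\varphi_m\in M_0^*$,
\[
\bm\eps\,\Hs_1\cdots\Hs_q(v\otimes\varphi_1\otimes\dots\otimes\varphi_m)
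=\Psi_q(d\varphi_1,\dots,d\varphi_q)\,v\,\prod_{j>q}\eps(\varphi_j).
\]
\end{prop}
\begin{proof}
The case $q=0$ is the definition of $\bm\eps$. Assume the formula for $q-1$, and apply it to $\Hs_q(v\otimes\varphi_1\otimes\dots\otimes\varphi_m)$. It applies $\eps$ at the site $w_q$. This kills the term $Q_q$ of \eqref{Hs}, and turns the other terms into the action of $\theta^k(d\varphi_q)/(w_q-\omega^{-k}x_l)$ at the other sites $x_l$. Note that $\theta^k(d\varphi_q)\in\n_-$. The sites $z_i$ give the first sum in \eqref{rec}. The sites $w_j$ with $j<q$ give the second sum, by \eqref{dequiv}. The sites $w_j$ with $j>q$ give zero, since $\eps(\n_-M_0^*)=0$.
\end{proof}

\subsection{Eigenvectors}
\begin{thm}[{cf.\ \cite[Theorem 4.7]{VY1}}]\label{main}
Suppose that $w_1,\dots,w_m$ satisfy the cyclotomic Bethe equations \eqref{bae}. Let $Z\in\ZZ$, let $Z(u)\in U(\g)^{\otimes N}$ be its Hamiltonian for the sites $z_1,\dots,z_N$, and let $r_\Gamma$ be given by \eqref{lambda}, \eqref{r} and \eqref{data}. Then
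\[
Z(u)\,\psi_\sigma=(r_\Gamma\circ\rho)(Z)\,\psi_\sigma
\qquad\text{and}\qquad
\iota(Z(u))\,\psi_{\iota\sigma\iota}=(r_\Gamma\circ\rho)(Z)\,\psi_{\iota\sigma\iota}.
\]
\end{thm}
\begin{proof}
Both sides are rational in $u$, so we may take $u$ generic. Let $\mathsf Z\in U(\g)^{\otimes p}$ be the image under $\dagger$ of the Hamiltonian of $Z$ for the longer chain, and put $E=(r_\Gamma\circ\rho)(Z)$. By Lemma \ref{quad}, the operators $\mathsf Z,\Hs_1,\dots,\Hs_m$ commute. Set
\[
\Omega=\mathsf v\otimes\zeta_{c(1)}\otimes\dots\otimes\zeta_{c(m)},\qquad D=\Hs_1\cdots\Hs_m,\qquad\eta=D\Omega.
\]

Let $\X_j\subset\X$ be the subspace of vectors whose factor at the site $w_j$ is $\one$, and let $\X'=\X_1+\dots+\X_m$. Each $\X_j$ is a $U(\g)^{\otimes p}$-submodule. It is killed by $\Hs_j$, because every term of $\Hs_j$ acts at the site $w_j$ by an element with no constant term. As the $\Hs_j$ commute, it follows that
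\begin{equation}\label{kill}
D\X'=0\qquad\text{and}\qquad\Big(\prod_{l\neq j}\Hs_l\Big)\X'\subset\X_j.
\end{equation}
The image of $\Omega$ in $\X/\X'$ is a vacuum of weight $\bm\mu$. So \eqref{vacuum}, together with Proposition \ref{vacval} and the Bethe equations \eqref{bae2}, gives
\[
(\mathsf Z-E)\Omega\in\X'\qquad\text{and}\qquad\Hs_j\Omega\in\X'.
\]
Combining these with \eqref{kill}, we obtain
\[
(\mathsf Z-E)\eta=D(\mathsf Z-E)\Omega=0\qquad\text{and}\qquad
\eta=\Big(\prod_{l\neq j}\Hs_l\Big)\Hs_j\Omega\in\X_j\quad\text{for every }j.
\]
Thus $\eta$ lies in $\bigcap_j\X_j=M\otimes\one^{\otimes m}$. Proposition \ref{offshell}, with $q=m$, identifies it:
\[
\eta=\bm\eps(\eta)\otimes\one^{\otimes m}=(-1)^m\,\psi_\theta\otimes\one^{\otimes m}.
\]
On $M\otimes\one^{\otimes m}$ the auxiliary sites contribute nothing to $\ev$, so $\mathsf Z$ acts there as the operator $\dagger(Z(u))$ of the original chain. Hence $\dagger(Z(u))\,\psi_\theta=E\,\psi_\theta$.
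\end{proof}

\section{Examples and special cases}\label{sec:ex}

\subsection{The ordinary Gaudin model}
If $T=1$, then $\g^\Gamma_u=s^{-1}\g[s^{-1}]$ and $\lambda_0=0$. By \eqref{swap}, $\chi_{\bm\mu}(Z(u))$ is then the value of $r_\Gamma$ on the projection of $Z$ to $U(s^{-1}\h[s^{-1}])v_0$, that is, on the affine Harish-Chandra image of $Z$. So \S\ref{sec:vac} can be omitted. What remains is a proof, without free fields, of the theorem of \cite{FFR} in the form given in \cite[Theorem 2.1]{MM} (with $\chi=0$ there).

\subsection{The role of $\iota$}
In \cite{VY1} the weight function is written as $\psi_\sigma$. It is paired with $Z(u)$ in the introduction and with $\iota(Z(u))$ in Theorem 4.7. If $\iota\sigma\iota=\sigma$, as for diagram automorphisms, this makes no difference. In general, the last step in the proof of \cite[Proposition 4.6]{VY1} replaces $\sigma^kE_{\alpha_c}$ by $\iota(\sigma^kE_{\alpha_c})=(\iota\sigma\iota)^kF_c$, so the vector which goes with $\iota(Z(u))$ is $\psi_{\iota\sigma\iota}$. Theorem \ref{main} covers both statements.

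The distinction is needed. Take $\g=\mathfrak{sl}_2$, $T=3$, $\sigma E=\omega E$, $\sigma F=\omega^{-1}F$, $N=2$ and $m=1$. Then
\[
\Hc_1-\iota(\Hc_1)=-\frac{3z_2}{z_1^2+z_1z_2+z_2^2}\,(E\otimes F-F\otimes E).
\]
When $\lambda_1$ and $\lambda_2$ are non-zero, this operator is injective on the span of $F^{(1)}\mathsf v$ and $F^{(2)}\mathsf v$, which contains $\psi_\sigma\neq0$. So $\psi_\sigma$ cannot be an eigenvector of both $\Hc_1$ and $\iota(\Hc_1)$ with the same eigenvalue.

\subsection{Bethe vectors are singular}
Take $\dagger=\id$, and let $e\in\n$ be fixed by $\sigma$. The diagonal action of $e$ on $\X$ commutes with each $\Hs_j$ and sends $\Omega$ into $\X'$. By \eqref{kill}, $e\eta=De\Omega=0$. Hence $e\psi_\sigma=0$ whenever the Bethe equations hold. This property was left open in \cite{VY1} and established in \cite{VY3}.

\appendix
\section{The recursion for the weight function}\label{app}

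For $T=1$ the equivalence of \eqref{W} with a recursion of the form \eqref{rec} is well known \cite{SV,FFR}, and the cyclotomic case is treated by diagrams in \cite[Appendix B]{VY1}. We check it here by the standard method of comparing residues.

Regard $W_q$ as a rational function of $t_q$. It vanishes at infinity, and has at most simple poles, at the points $z_i$ and $t_j$, $j<q$. The pole at $z_i$ comes from the arrangements in which $q$ ends the $i$th list, and its residue is $W_{q-1}\,y_q^{(i)}$. The pole at $t_j$ comes from the arrangements in which $q$ immediately precedes or immediately follows $j$. These contain $y_qy_j/(t_q-t_j)$ and $y_jy_q/(t_j-t_q)$ respectively, and their other factors agree at $t_q=t_j$. So the residue is $W_{q-1}$ with $y_j$ replaced by $[y_q,y_j]$. Suppressing the arguments $t_1,\dots,t_{q-1}$, we conclude that
\[
W_q(y_1,\dots,y_q)=\sum_{i=1}^N\frac{W_{q-1}(y_1,\dots,y_{q-1})\,y_q^{(i)}}{t_q-z_i}
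+\sum_{j=1}^{q-1}\frac{W_{q-1}(y_1,\dots,[y_q,y_j],\dots,y_{q-1})}{t_q-t_j}.
\]
Now replace each $y_j$ by $\omega^{k_j}\theta^{k_j}y_j$ and each $t_j$ by $\omega^{k_j}w_j$, and sum over $\bm k\in\Z_T^q$. The first sum becomes the first sum in \eqref{rec}, with $k=k_q$. In the $j$th term of the second sum put $k=k_q-k_j$. Then
\[
\frac{[\omega^{k_q}\theta^{k_q}y_q,\ \omega^{k_j}\theta^{k_j}y_j]}{\omega^{k_q}w_q-\omega^{k_j}w_j}
=\frac{\omega^{k_j}\theta^{k_j}[\theta^ky_q,y_j]}{w_q-\omega^{-k}w_j},
\]
which gives the second sum in \eqref{rec}. \qed

\end{document}
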